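\documentclass[aps,print]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nb}{\bar n}
\newcommand{\Nc}{\mathcal N}

\begin{document}

\title{Phonon cost of deterministic quantum state transfer and remote entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itinerant phonons have been used to entangle superconducting qubits with 84\% fidelity,
a value set by the transmission $\eta=0.67$ of the acoustic channel. Here we determine
theoretically how far a deterministic, one-way protocol can suppress this error using
$\nb$ phonons on average, in any number of modes. For every $1/2<\eta<1$ and large $\nb$,
the smallest infidelity is $\exp[-\Theta(\nb(2\eta-1)^2/(1-\eta))]$, with universal
constants. We give codes whose infidelity falls as $[4\eta(1-\eta)]^{\nb}$, or
$0.8844^{\nb}$ for the measured channel, which is twice the best exponent possible with a
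definite phonon number. We also give an explicit single-mode code with fewer than three
phonons on average whose infidelity is exponentially small in $1/(1-\eta)$. A lower bound
valid for all codes shows that this scaling cannot be improved.
\end{abstract}

\maketitle

Shaped emission and capture of a travelling excitation is the standard way to move a
qubit between two nodes without heralding \cite{cirac}. Bienfait \emph{et al.}\ realized
it with surface acoustic waves, obtaining a transfer efficiency $\eta=0.67$, a process
fidelity of $0.83$ and a Bell-state fidelity of $0.84$ \cite{bienfait}. Later experiments
added directional transducers \cite{dumur} and a phonon beam splitter \cite{qiao}.
Propagation loss limits such protocols to a fidelity near $(1+\sqrt\eta)^2/4$, which is
$0.83$ for the channel of Ref.~\cite{bienfait}. To do better deterministically, one must
encode the qubit in several excitations. Codes with a fixed excitation number
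\cite{chuang,borregaard,manes,kreindel} and binomial codes \cite{michael} correct a set
number of losses, at an energy that grows with that number. Grid codes \cite{gkp} perform
very well under loss \cite{albert,zheng2}, although with the usual Gaussian envelope they
do not in general correct even one loss exactly \cite{zheng}. Information theory supplies
the rate per mode \cite{wolf,wildeqi,mele,wilde}, the rate per unit energy \cite{ding},
and the error at fixed energy for classical messages \cite{hayashi}. For the related
erasure channel, recent work gives the error exponent per use at high rates \cite{mao}
and the optimal fidelity at transmissions up to $1/2$ \cite{castro}. To our knowledge,
the smallest error with which one qubit can be sent using a given mean number of
excitations has remained unknown.

Here, we find this error up to universal constant factors in the exponent, for every
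transmission above the no-cloning threshold $1/2$. We first obtain the exact exponent for
codes of definite phonon number. We then give two constructions that surpass all such
codes, one at every $\eta>1/2$ and the other by an unbounded factor at low loss. Finally,
we prove a lower bound on the infidelity of any code, independent of the number of modes.
Complete derivations are given in the Supplementary Materials.

We use the channel model of Ref.~\cite{bienfait}, in which each temporal mode is
transmitted with efficiency $\eta$ and mixed with vacuum. We write
\begin{equation}
 \gamma=1-\eta,\qquad s=\eta/\gamma,\qquad \beta=2\sqrt{\eta\gamma},\qquad
 g=\frac{(2\eta-1)^2}{1-\eta},
\end{equation}
and assume $1/2<\eta<1$. The sender prepares any joint state of a qubit $R$ and finitely
many modes, with mean total phonon number at most $\nb$, and releases the modes. The
receiver applies any quantum operation whose output is a qubit $Q$. There is no
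post-selection, return trip or side channel. The infidelity is
$\epsilon=1-\langle\Phi|\rho_{RQ}|\Phi\rangle$, with
$|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and $\epsilon_*(\nb,\eta)$ is its infimum
over all protocols. State transfer is the case in which the sender encodes one half of
$|\Phi\rangle$, and $1-\epsilon$ is then the process fidelity. Our codes are all of this
type, while our lower bounds hold for all protocols. Every result therefore applies both
to state transfer and to remote entanglement.

We begin with codes whose state has no coherence between different total phonon numbers.
These include dual-rail tree and parity codes and all other constant-excitation codes.
When half the phonons are lost, the environment is as well placed as the receiver, and
no-cloning gives (Sec.~\ref{sec:fixed})
\begin{equation}\label{eq:fixed}
 \epsilon\ge\frac{\beta^{\nb}}{4\sqrt s\,(\nb+1)} .
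\end{equation}
Threshold secret-sharing codes \cite{cleve} reach $\epsilon\le\beta^{\nb}$ for odd $\nb$,
so the best exponent per phonon in this class is exactly $-\ln\beta$.

Coherence between phonon numbers doubles this exponent. For every $\eta$ there is a
constant $K(\eta)$ such that, for all sufficiently large $\nb$, some code achieves
(Secs.~\ref{sec:random} and \ref{sec:tail})
\begin{equation}\label{eq:double}
 \epsilon\le K(\eta)\,\nb^{13}\,\beta^{2\nb}
 =K(\eta)\,\nb^{13}\,[4\eta(1-\eta)]^{\nb}.
\end{equation}
At $\eta=0.67$, each phonon thus multiplies the error by $0.8844$, compared to $0.9404$
for the best code of definite number. The code has nearly all its weight at one phonon
number $N$, together with a weak coherent tail at larger numbers. Intuitively, the loss of
$N/2$ phonons is rare for the main component but typical for part of the tail, and the
environment cannot tell the two apart. The damaging event then only perturbs the state of
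the environment, and the infidelity is quadratic in the perturbation.

At low loss the gain is much larger. For any $0<a<\sqrt\pi/2$, we give an explicit
single-mode code with (Sec.~\ref{sec:grid})
\begin{equation}\label{eq:grid}
 \nb=\frac{\pi^2}{4a^2}+a^2\Big(\frac16-\frac1{\pi^2}\Big)-\frac12,\qquad
 \epsilon\le2\exp\Big[-\frac s2\Big(\frac{\sqrt\pi}2-a\Big)^2\Big].
\end{equation}
It is a grid code whose peaks have compact support and whose envelope is band-limited, so
that it corrects small displacements exactly at finite energy. As $a\to\sqrt\pi/2$, $\nb$
tends to $2.693$. Any budget $\nb\ge2.7$ therefore gives an infidelity exponentially small
in $1/\gamma$, whereas Eq.~(\ref{eq:fixed}) allows at best a power of $\gamma$.
Concatenation with a qubit code gives an exponent proportional to $\nb/\gamma$.

No protocol can improve on this scaling. For every $\nb\ge0$, any number of modes, and any
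sender and receiver, we find (Sec.~\ref{sec:converse})
\begin{equation}\label{eq:converse}
 \epsilon\ge\exp[-153-330\,g\,(\nb+1)].
\end{equation}
The receiver and the environment see the same field at transmissions $\eta$ and $1-\eta$.
A good code must show a signal of order one at the first value and almost none at or below
the second. The signal is analytic in the transmission, and the mean phonon number limits
how quickly it can turn on.

Together these bounds give our main result (Sec.~\ref{sec:combine}). For every
$1/2<\eta<1$ and all sufficiently large $\nb$,
\begin{equation}\label{eq:main}
 c\,\frac{(2\eta-1)^2}{1-\eta}\,\nb\;\le\;\ln\frac1{\epsilon_*(\nb,\eta)}\;\le\;
 C\,\frac{(2\eta-1)^2}{1-\eta}\,\nb ,
\end{equation}
with the universal constants $c=1/2000$ and $C=400$. Equivalently, reaching a small
infidelity $\epsilon$ costs of order $(1-\eta)(2\eta-1)^{-2}\ln(1/\epsilon)$ phonons. In
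addition, Eqs.~(\ref{eq:grid}) and (\ref{eq:converse}) show that
$\ln(1/\epsilon_*)=\Theta(1/\gamma)$ as $\gamma\to0$ at any fixed $\nb\ge2.7$.

These results replace the loss limit of single-phonon exchange by a trade-off between
fidelity and energy, and they apply equally to photons. They concern the channel, and
assume ideal nodes that can prepare and process multi-phonon states. Two bare qubits are
not such nodes, and the multimode codes need a line carrying more wavepackets than fit in
the resonator of Ref.~\cite{bienfait}. The advantages are asymptotic, and
Eq.~(\ref{eq:double}) is an existence result without an efficient decoder. The constants
$c$ and $C$ are far apart, and the exact exponent remains open. A natural next question is
whether $-\ln[4\eta(1-\eta)]$ becomes exact near $\eta=1/2$.

\clearpage
\begin{center}
\textbf{\Large Supplementary Materials for Phonon cost of deterministic quantum state
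transfer and remote entanglement}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Channel model and benchmark}

\subsection{Loss channel}

Consider $m$ modes with total number operator $\hat n$. The projector $\Pi_n$ onto $n$
phonons has rank $D_n=\binom{n+m-1}{n}$. The channel is the isometry $V$ that sends each
input creation operator $a_i^\dagger$ to
$\sqrt\eta\,b_i^\dagger+\sqrt\gamma\,e_i^\dagger$, where $b_i$ belongs to the receiver $B$
and $e_i$ to the environment $E$. They obtain $\Nc_\eta(\rho)$ and $\Nc_\gamma(\rho)$
respectively, where, in multi-index notation,
\begin{equation}\label{eq:kraus}
 \Nc_x(\rho)=\sum_{\mathbf k}\frac{(1-x)^{|\mathbf k|}}{\mathbf k!}\,
 x^{\hat n/2}a^{\mathbf k}\rho\,a^{\dagger\mathbf k}x^{\hat n/2},
 \qquad \Nc_x\circ\Nc_y=\Nc_{xy}.
\end{equation}
From any input with $j+l$ phonons, $j$ arrive and $l$ are lost with probability
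\begin{equation}
 w(j,l)=\binom{j+l}{l}\eta^j\gamma^l .
\end{equation}
The isometry $V$ is covariant under the group $U(m)$ of passive mode transformations,
which acts irreducibly, and inequivalently, on the spaces of different phonon number.

\subsection{Codes without phonon-number coherence}\label{sec:fixed}

Suppose that the sender's state commutes with $\hat n$. It is then a mixture of states of
definite number $N$, and the infidelity is linear in this mixture. Regard one such
component as a symmetric state of $N$ particles. The receiver obtains
$\sum_jw(j,N-j)\rho^{(j)}$, where $\rho^{(j)}$ is the marginal on $R$ and $j$ particles.

For $j=\lfloor N/2\rfloor$, the decoder can be applied to two disjoint groups of $j$
particles, giving qubits $Q$ and $Q'$ with equal fidelities. The Bell projectors on $RQ$
and $RQ'$ have a sum of norm $3/2$, so this common fidelity is at most $3/4$. Using
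$\binom Nj\ge2^N/(N+1)$, the component has infidelity at least
\begin{equation}
 \tfrac14w(j,N-j)\ge\frac{\beta^N}{4\sqrt s\,(N+1)} .
\end{equation}
The right side is convex and decreasing in $N$, so Jensen's inequality gives
Eq.~(\ref{eq:fixed}).

For odd $N$, a qubit can be divided into $N$ shares such that any majority recovers it
\cite{cleve}. Let each share be carried by one phonon in its own set of time bins. Failure
requires the loss of most shares, which has probability at most $\beta^N$ by the Chernoff
bound.

\section{Codes and decoders}

\subsection{Random codes}\label{sec:random}

We use Gaussian random codes, as in Ref.~\cite{hsw}. To retain the quadratic dependence of
infidelity on leakage, known from perturbation theory \cite{beny,zheng}, we bound the Bures
distance directly.

Let $p_n$ be a probability distribution with unbounded support and finite mean $\mu$.
Define
\begin{equation}\label{eq:S}
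 P(j,l)=p_{j+l}\,w(j,l),\qquad r_l=\sum_jP(j,l),\qquad
 S=\sum_{j,l}P(j,l)\sqrt{\frac{D_l}{r_lD_j}} .
\end{equation}
We show that if $\delta=2(\mu+1)S^2<1/4$, there is an isometric encoder and a decoder with
\begin{equation}\label{eq:lemma}
 \epsilon\le6\delta,\qquad \langle\hat n\rangle\le\frac{\mu+1}{1-2\sqrt\delta}.
\end{equation}

\emph{A bound on the Bures distance.} For positive operators let
$d^2(\omega,\varsigma)=\Tr\omega+\Tr\varsigma-2\|\sqrt\omega\sqrt\varsigma\|_1$. In finite
dimension, with $\varsigma>0$,
\begin{equation}\label{eq:chi}
 d^2(\omega,\varsigma)\le\chi^2:=
 \Tr\Big(\big[(\omega-\varsigma)\varsigma^{-1/2}\big]^2\Big).
\end{equation}
Indeed, there is a projective measurement $\{M_i\}$ with
$\|\sqrt\omega\sqrt\varsigma\|_1=\sum_i\sqrt{x_iy_i}$, where $x_i=\Tr M_i\omega$ and
$y_i=\Tr M_i\varsigma$ \cite{fuchs}. Hence
$d^2=\sum_i(\sqrt{x_i}-\sqrt{y_i})^2\le\kappa:=\sum_i(x_i-y_i)^2/y_i$. The operator
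$Y=\sum_i(x_i/y_i-1)M_i$ satisfies $\kappa=\Tr Y(\omega-\varsigma)=\Tr\varsigma Y^2$. Two
applications of the Cauchy--Schwarz inequality give
$\kappa^2\le\chi^2\Tr(\varsigma^{1/2}Y\varsigma^{1/2}Y)\le\chi^2\kappa$, which proves
Eq.~(\ref{eq:chi}).

\emph{Ensemble average.} Put $\rho=\sum_np_n\Pi_n/D_n$ and $\tau=V\rho V^\dagger$. Let
$|\psi\rangle$ be a circularly symmetric complex Gaussian vector on $R$ and the input
modes, with covariance $(I_R/2)\otimes\rho$. Then $\mathbb E\|\psi\|^2=1$ and
$\mathbb E\langle\psi|\hat n|\psi\rangle=\mu$. By $U(m)$ covariance and Schur's lemma,
\begin{equation}
 \sigma:=\Tr_B\tau=\sum_l\frac{r_l}{D_l}\Pi_l,\qquad
 \Gamma:=\Tr_E\big(\sigma^{-1/4}\tau\sigma^{-1/4}\big)
 =\sum_j\frac{\Pi_j}{D_j}\sum_lP(j,l)\sqrt{\frac{D_l}{r_l}} .
\end{equation}
A sum of squares of nonnegative terms is at most the square of their sum, so
$\Tr\Gamma^2\le S^2$.

The operator $\omega=\Tr_BV|\psi\rangle\langle\psi|V^\dagger$ on $RE$ has mean
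$\varsigma=(I_R/2)\otimes\sigma$. Project $E$ onto at most $l_0$ phonons, so that
Eq.~(\ref{eq:chi}) applies. The projected vector $\varsigma^{-1/4}V|\psi\rangle$ is
Gaussian. Its covariance has marginal $\varsigma^{1/2}$ on $RE$ and marginal
$\sqrt2\,\Gamma_0$ on $B$, where $\Gamma_0$ is $\Gamma$ with the sum restricted to
$l\le l_0$. The two Wick pairings of its fourth moment give
\begin{equation}
 \mathbb E\Tr\big([\omega\varsigma^{-1/2}]^2\big)=\Tr\varsigma+2\Tr\Gamma_0^2 .
\end{equation}
Since $\chi^2=\Tr([\omega\varsigma^{-1/2}]^2)-2\Tr\omega+\Tr\varsigma$, we obtain
$\mathbb E\chi^2=2\Tr\Gamma_0^2\le2S^2$. Now let $l_0\to\infty$. Continuity of $d^2$ in
trace norm and Fatou's lemma give $\mathbb E\,d^2(\omega,\varsigma)\le2S^2$.

\emph{Selecting a code.} The random variable
\begin{equation}
 \langle\psi|\hat n|\psi\rangle+\frac{d^2}{2S^2}-(\mu+1)\|\psi\|^2
\end{equation}
has nonpositive mean, so it is nonpositive for some $\psi\ne0$. By Uhlmann's theorem
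\cite{uhlmann}, an isometry on $B$ brings $V|\psi\rangle$ within distance $d$ of
$|\Phi\rangle_{RQ}$ times a purification of $\sigma$. We use this isometry as the decoder.
The normalized state $\hat\psi$ then has infidelity at most $d^2/\|\psi\|^2\le\delta$ and
mean phonon number at most $\mu+1$.

It remains to turn $\hat\psi$ into an encoder. Its marginal $\rho_R$ has eigenvalues
$(1\pm t)/2$. By monotonicity, the fidelity $(1+\sqrt{1-t^2})/2$ of $\rho_R$ with $I_R/2$
is at least $1-\delta$, so $t\le2\sqrt\delta$. The state
$\psi'=(2\rho_R)^{-1/2}\hat\psi$ is maximally entangled, and hence is an isometric encoding
of half of $|\Phi\rangle$. It satisfies $\langle\hat\psi|\psi'\rangle\ge\sqrt{1-\delta}$,
so $\|\psi'-\hat\psi\|^2\le2\delta$. With the same decoder, its infidelity is at most
$(\sqrt\delta+\sqrt{2\delta})^2\le6\delta$. Its mean phonon number is at most
$(\mu+1)/(1-t)$. This proves Eq.~(\ref{eq:lemma}).

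\subsection{Phonon-number distribution}\label{sec:tail}

Take $m=k+1$ modes with $k$ large, and set $\nu=2k/(s-1)$ and $N=\lceil\nu\rceil\ge2$. We
choose
\begin{equation}
 p_n=0\quad(n<N),\qquad p_n=n^{-8}\quad(n>N),\qquad p_N=1-\sum_{n>N}n^{-8}.
\end{equation}
Then $\mu\le N+1$, and $p_n\ge n^{-8}$ for all $n\ge N$. In this subsection $n=j+l$, and
implied constants depend only on $\eta$.

Let $H(j,l)=n\ln n-j\ln j-l\ln l$, so that
$e^{H(j,l)}/(n+1)\le\binom nl\le e^{H(j,l)}$. Define the increasing function
$\varphi(l)=H(k,l)$ and
\begin{equation}
 \Lambda(j,l)=H(j,l)+j\ln\eta+l\ln\gamma+\tfrac12[\varphi(l)-\varphi(j)].
\end{equation}
These definitions give
\begin{equation}\label{eq:stirling}
 w(j,l)\sqrt{D_l/D_j}\le\sqrt{n+k+1}\;e^{\Lambda(j,l)} .
\end{equation}
We claim that for real $j,l\ge0$,
\begin{equation}\label{eq:Lambda}
 \Lambda(j,l)\le\nu\ln\beta\qquad\text{whenever } j+l\ge\nu .
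\end{equation}

To see this, write $X=\sqrt{1+k/l}$ and $Y=\sqrt{1+k/j}$, so that
\begin{equation}
 \partial_l\Lambda=\ln\frac{n\gamma X}{l},\qquad
 \partial_j\Lambda=\ln\frac{n\eta}{jY}.
\end{equation}
Since $-1/l<\varphi''(l)<0$, the second derivative of $\Lambda$ with respect to $l$ at
fixed $n$ is less than $-1/l-1/(2j)$. The first derivative, $\ln[jXY/(ls)]$, runs from
$+\infty$ to $-\infty$. There is thus a unique interior maximum $\Lambda_{\max}(n)$,
located where $l/j=XY/s$.

At $l=j$ the first derivative equals $\ln[(1+2k/n)/s]$. This vanishes for $n=\nu$, giving
$\Lambda_{\max}(\nu)=\nu\ln\beta$. It is negative for $n>\nu$, so the maximum then has
$l<j$, and $X>Y>1$. At the maximum,
\begin{equation}
 \frac{d\Lambda_{\max}}{dn}=\partial_j\Lambda=\ln\frac{\eta+\gamma XY}{Y},\qquad
 s=XY\,\frac{X^2-1}{Y^2-1},
\end{equation}
where we used $l/j=(Y^2-1)/(X^2-1)$. This derivative is negative exactly when
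$Y(X-1)<s(Y-1)$. Substituting for $s$, the condition becomes $Y+1<X(X+1)$, which holds
because $X>Y>1$. Hence $\Lambda_{\max}$ decreases for $n>\nu$, proving
Eq.~(\ref{eq:Lambda}).

We now bound the terms of $S$ in two ranges, noting that $k=O(n)$ whenever $p_n>0$.

First, let $l\ge\gamma N$ and $n'=\lceil l/\gamma\rceil\ge N$. Since $\gamma<1/2$, we have
$l=\lfloor(n'+1)\gamma\rfloor$, which is the most likely number of losses from $n'$
phonons. Therefore $r_l\ge p_{n'}/(n'+1)$, and $n'=O(n)$ gives $r_l^{-1/2}=O(n^{9/2})$. By
Eqs.~(\ref{eq:stirling}) and (\ref{eq:Lambda}), the term is $O(p_nn^5\beta^\nu)$. There
are at most $n+1$ terms for each $n$, so this range contributes $O(N^6\beta^\nu)$.

Second, let $l<\gamma N$, so that $j>\eta N$. Using $r_l\ge P(j,l)$, the term is at most
\begin{equation}
 \sqrt{p_nD_l/D_j}\le\sqrt{p_n(n+k+1)}\;e^{[\varphi(\gamma N)-\varphi(\eta N)]/2}.
\end{equation}
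The last exponent equals $\Lambda(\eta N,\gamma N)$, which is at most $\nu\ln\beta$. This
range contributes $O(N^{3/2}\beta^\nu)$.

It follows that $\delta=O(N^{13}\beta^{2\nu})$. For large $k$, Eq.~(\ref{eq:lemma}) gives
a code with infidelity $O(N^{13}\beta^{2\nu})$ and mean phonon number at most $\nu+4$. The
allowed values of $\nu$ are spaced by the constant $2/(s-1)$. Choosing the largest one
with $\nu+4\le\nb$ proves Eq.~(\ref{eq:double}).

\subsection{Grid codes with compact support}\label{sec:grid}

We use the decomposition of an oscillator into a qubit and a pair of modular variables
\cite{gkp,glancy,pantaleoni}. That confining these variables makes small shifts
correctable goes back to Refs.~\cite{gkp,glancy}. The point here is that exact confinement
costs only a few phonons.

Let $[\hat q,\hat p]=i$, $\alpha=\sqrt\pi$ and $J=[-\alpha/2,\alpha/2)$. Define
$W:\mathbb C^2\otimes L^2(J\times J)\to L^2(\mathbb R)$ by
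\begin{equation}
 [W(|i\rangle\otimes f)](x+n\alpha)=\delta_{i,\,n\bmod2}\;\alpha^{-1/2}
 \int_Jf(x,y)\,e^{in\alpha y}\,dy,\qquad x\in J,\quad n\in\mathbb Z .
\end{equation}
The functions $\alpha^{-1/2}e^{in\alpha y}$ with $n$ of a given parity form an orthonormal
basis of $L^2(J)$, so $W$ is unitary. We encode $|i\rangle\mapsto W(|i\rangle\otimes f)$,
with
\begin{equation}
 f(x,y)=u(x)u(y),\qquad
 u(x)=\begin{cases}a^{-1/2}\cos(\pi x/2a),&|x|\le a,\\0,&|x|>a.\end{cases}
\end{equation}

Let $b=\alpha/2-a$. A position shift by $\xi$ replaces $f$ by $f(x-\xi,y)$, and a momentum
shift by $\zeta$ replaces it by $e^{i\zeta x}f(x,y-\zeta)$, provided that the support stays
inside $J\times J$. Every displacement with $|\xi|,|\zeta|<b$ therefore leaves the qubit
factor untouched.

Because $f$ vanishes at the boundary, integration by parts shows that $\hat q$ and
$\hat p$ act on it as $x+i\partial_y$ and $-i\partial_x$. As $f$ is real, every encoded
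state has
\begin{equation}
 \langle\hat q^2\rangle=\|xu\|^2+\|u'\|^2,\qquad \langle\hat p^2\rangle=\|u'\|^2,
\end{equation}
where $\|u'\|^2=\pi^2/4a^2$ and $\|xu\|^2=a^2(1/3-2/\pi^2)$. Inserting these in
$\hat n=(\hat q^2+\hat p^2-1)/2$ gives the phonon number in Eq.~(\ref{eq:grid}).

The receiver applies a quantum-limited amplifier of gain $1/\eta$, then applies
$W^\dagger$ and keeps the qubit. Loss followed by this amplifier is a random displacement,
with independent Gaussian components of variance $\gamma/\eta=1/s$ \cite{albert}. Each
component exceeds $b$ in magnitude with probability at most $e^{-sb^2/2}$. The logical
channel is thus the identity except with probability at most $2e^{-sb^2/2}$, which
completes the proof of Eq.~(\ref{eq:grid}).

For the concatenated code, take $a=\alpha/4$ and $s>500$. Each mode then holds fewer than
$12.1$ phonons on average and fails independently with probability at most
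$p_{\rm f}=2e^{-\pi s/32}<1$. The quantum Gilbert--Varshamov bound provides, for all large
$m$, a code of one qubit in $m$ qubits with distance at least $0.18m$ \cite{crss}. We place
each of its qubits in one mode. Decoding can fail only if at least $0.09m$ modes fail, so
$\epsilon\le2^mp_{\rm f}^{0.09m}$. With $m=\lfloor\nb/12.1\rfloor$, this gives
\begin{equation}\label{eq:concat}
 \liminf_{\nb\to\infty}\frac{\ln(1/\epsilon_*)}{\nb}\ge
 \frac{0.09\,(\pi s/32-\ln2)-\ln2}{12.1}>\frac{s}{2000}\qquad(s>500).
\end{equation}

\section{Lower bound on the infidelity}\label{sec:converse}

Complex-analytic estimates of a similar kind are used for classical population recovery
from erased samples \cite{psw,dos}. We adapt the idea to operators on Fock space, with
estimates that do not depend on $m$. We may assume $\epsilon\le2^{-10}$, since
Eq.~(\ref{eq:converse}) is otherwise immediate.

\subsection{Signals at the receiver and in the environment}

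Let $\rho_{RA}$ be the sender's state, and let $Z$ be the Pauli operator $\sigma_z$ on $R$.
The operator $\Delta=\Tr_R(Z\rho_{RA})$ is the difference of two positive operators whose
traces sum to one. Let $T$ be the image of $\sigma_z$ on $Q$ under the adjoint of the
decoder, so that $T=T^\dagger$ and $\|T\|\le1$. Let $\Pi$ project onto
$\hat n\le L:=4\eta\nb$, and define
\begin{equation}
 F(x)=\Tr[\Pi T\Pi\,\Nc_x(\Delta)].
\end{equation}

Purify the whole protocol. The final state has squared overlap $1-\epsilon$ with a state of
the form $|\Phi\rangle_{RQ}\otimes|\phi\rangle$. Its marginal on $RE$ is therefore within
$2\sqrt\epsilon$, in trace norm, of a product state with $R$ maximally mixed. The map
$\Tr_R(Z\,\cdot\,)$ annihilates this product state and does not increase the trace norm,
so $\|\Nc_\gamma(\Delta)\|_1\le2\sqrt\epsilon$. Further loss cannot increase this norm,
and hence
\begin{equation}\label{eq:small}
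 |F(x)|\le2\sqrt\epsilon\qquad(0<x\le\gamma).
\end{equation}

Next, let $|\Psi\rangle$ purify the state of $RB$ before decoding. Since
$\langle ZT\rangle\ge1-2\epsilon$, we have $\|(T-Z)\Psi\|\le2\sqrt\epsilon$. Put
$\Pi^\perp=I-\Pi$. The receiver holds at most $\eta\nb$ phonons on average, so Markov's
inequality gives $\langle\Pi^\perp\rangle\le1/4$. The identity
$\Pi T\Pi=\Pi T+T\Pi-T+\Pi^\perp T\Pi^\perp$ then yields
\begin{equation}\label{eq:large}
 F(\eta)=\langle Z\Pi T\Pi\rangle
 \ge2\big(\langle\Pi\rangle-2\sqrt\epsilon\big)-1-\langle\Pi^\perp\rangle
 \ge\tfrac14-4\sqrt\epsilon\ge\tfrac18 .
\end{equation}

\subsection{Complex transmission}

We use Eq.~(\ref{eq:kraus}) to define $F(x)$ on the disk $|1-x|<1$, taking the principal
branch of $x^{\hat n/2}$ on both sides. Each term is analytic. When $\Delta$ is replaced
by a pure state $|\psi\rangle\langle\psi|$, the term with index $\mathbf k$ has modulus at
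most
$|1-x|^{|\mathbf k|}\,\|\Pi|x|^{\hat n/2}a^{\mathbf k}\psi\|^2/\mathbf k!$. We sum these
using
$\sum_{|\mathbf k|=l}a^{\dagger\mathbf k}a^{\mathbf k}/\mathbf k!=\binom{\hat n}{l}$, and
obtain
\begin{equation}
 \sum_n\|\Pi_n\psi\|^2\sum_{j\le L}\binom nj|x|^j|1-x|^{n-j}.
\end{equation}
Put $\lambda(x)=|x|/(1-|1-x|)\ge1$. For $j\le L$ we have
$|x|^j\le\lambda^L(1-|1-x|)^j$, so the binomial theorem bounds the inner sum by
$\lambda^L$. Applying this to the two positive parts of $\Delta$, the series converges
absolutely and has locally bounded partial sums. Thus $F$ is analytic on the disk, and
\begin{equation}\label{eq:growth}
 |F(x)|\le\lambda(x)^L .
\end{equation}
This bound involves neither the number of modes nor any cutoff on the input.

\subsection{Propagation of smallness}

The two-constants theorem \cite{ransford} states that an analytic function bounded by $M$
in a domain, and by $M_0\le M$ on part of its boundary, is bounded by $M_0^hM^{1-h}$ at a
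point where that part has harmonic measure $h$. We apply it to the half-plane
$\operatorname{Re}z>0$ slit along $(0,1]$. The map $z\mapsto\sqrt{z^2-1}$ sends this domain
onto the half-plane and the slit onto the segment from $-i$ to $i$. At a real point
$z_0>1$, we therefore have $h=(2/\pi)\arcsin(1/z_0)\ge2/(\pi z_0)$.

Consequently, if $G$ is analytic on the half-plane, with $|G|\le M$ for some $M\ge1$ and
$|G|\le2\sqrt\epsilon$ on $(0,1]$, then
\begin{equation}\label{eq:two}
 \ln\frac1\epsilon\le\ln4+\pi z_0\ln\frac{M}{|G(z_0)|}.
\end{equation}
We use two choices of $G$, according to the value of $\theta=\ln s$.

First, suppose $\theta\le1$. On the strip $|\operatorname{Im}\zeta|<\theta$, set
$x=e^\zeta/(1+e^\zeta)$. Then $|1-x|<1$, and
\begin{equation}
 \lambda=\frac{|e^\zeta|}{|1+e^\zeta|-1}\le\frac{|e^\zeta|}{\operatorname{Re}e^\zeta}
 \le\frac1{\cos\theta}.
\end{equation}
The map $z=\exp[\pi(\zeta+\theta)/2\theta]$ takes the strip onto the half-plane. It sends
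$0<x\le\gamma$ to $(0,1]$, and $x=\eta$ to $z_0=e^\pi$. We take $G=F$ and
$M=(\cos\theta)^{-L}$. For $\theta\le1$ we have $-\ln\cos\theta\le0.62\,\theta^2$. Also,
$\ln s\le(s-1)/\sqrt s$ gives $\eta\theta^2\le(s-1)^2/(s+1)=g$.
Equations~(\ref{eq:small}), (\ref{eq:large}), (\ref{eq:growth}) and (\ref{eq:two}) now give
\begin{equation}\label{eq:case1}
 \ln\frac1\epsilon\le\ln4+\pi e^\pi(\ln8+2.48\,g\nb)\le153+181\,g\nb .
\end{equation}

Second, suppose $\theta>1$. On the half-plane $\operatorname{Re}v>3/4$, set $x=1/v$. Then
$|1-x|<1$, and
\begin{equation}
 \lambda=\frac1{|v|-|v-1|}=\frac{|v|+|v-1|}{2\operatorname{Re}v-1}\le4|v| .
\end{equation}
Thus $G=v^{-L}F(1/v)$ is bounded by $M=4^L$. It is bounded by $2\sqrt\epsilon$ for real
$v\ge1/\gamma$, and is at least $\eta^L/8$ at $v=1/\eta$. The map
$z=(1/\gamma-3/4)/(v-3/4)$ sends $v\ge1/\gamma$ to $(0,1]$, and $v=1/\eta$ to a point with
$1<z_0\le4/\gamma$. Since $\eta\ln(4/\eta)\le\ln4$, Eq.~(\ref{eq:two}) gives
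\begin{equation}\label{eq:case2}
 \ln\frac1\epsilon\le\ln4+\frac{4\pi}{\gamma}(\ln8+4\nb\ln4)
 \le2+\frac{70(\nb+1)}{\gamma}.
\end{equation}
In this case $(2\eta-1)^2\ge\tanh^2(1/2)>0.213$, so $70/\gamma\le330\,g$.
Equations~(\ref{eq:case1}) and (\ref{eq:case2}) together prove Eq.~(\ref{eq:converse}).

\section{Combining the bounds}\label{sec:combine}

The upper bound in Eq.~(\ref{eq:main}) follows from Eq.~(\ref{eq:converse}) once $\nb$ is
large. For the lower bound, first let $s\le500$, so that $\gamma\ge1/501$.
Equation~(\ref{eq:double}) gives an asymptotic exponent per phonon of at least
\begin{equation}
 -\ln[1-(2\eta-1)^2]\ge(2\eta-1)^2=\gamma g\ge g/501 .
\end{equation}
For $s>500$ we use Eq.~(\ref{eq:concat}) and $g=(s-1)^2/(s+1)\le s$. In both cases the
exponent strictly exceeds $g/2000$, which proves Eq.~(\ref{eq:main}).

\end{document}
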